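\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\def\Zbb{\mathbb{Z}}
\def\setm{\setminus}
\def\ov{\overline}

\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title{Chapoton's $F=H$ identity for grids via divided differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garver and McConville proved that the $F$-triangle of a nonkissing complex and the $H$-triangle of the corresponding nonfriendly complex satisfy a multivariate form of Chapoton's identity. We give a short proof of their theorem, for all shapes, directly from the definitions. When a vertex is added to the shape, a generating function for each complex changes by a divided difference, and adding $1$ to the variables turns one recurrence into the other. No lattice theory, polyhedral geometry, shelling, or representation theory is needed.
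\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be a finite subset of $\Zbb^2$, and consider lattice paths that take South and East steps. Two simplicial complexes are attached to $V$. The \emph{nonkissing complex} is built from paths that cross $V$ from boundary to boundary. It originates in work of Petersen, Pylyavskyy, and Speyer \cite{PPS} and was developed by Santos, Stump, and Welker \cite{SSW} and by McConville \cite{McC}. The \emph{nonfriendly complex} of Garver and McConville \cite{GM} is built from paths that stay inside $V$. Refined face counts of these complexes give two polynomials, the \emph{$F$-triangle} and the \emph{$H$-triangle}. The main enumerative theorem of Garver and McConville \cite[Theorem 6.2]{GM} says that they differ by a change of variables.

The hard part of that theorem is that the $h$-vector of the nonkissing complex counts the faces of the nonfriendly complex. In \cite{GM}, the nonkissing complex is realized as a complete fan, and the Grid-Tamari order is shown to be a fan poset, so that a theorem of Reading \cite{Rea} provides a shelling. The descent sets of this shelling are then identified with nonfriendly sets through canonical join representations, which requires the lattice structure established in \cite{McC}. A second route passes through representation theory. Aoki, Higashitani, Iyama, Kase, and Mizuno \cite[Theorem 3.4]{AHIKM}, building on Asai \cite{Asa}, showed that the $h$-vector of a $\tau$-tilting finite algebra counts its semibricks. The translation between paths and modules is due to Palu, Pilaud, and Plamondon \cite{PPP} and to Br\"ustle, Douville, Mousavand, Thomas, and Y{\i}ld{\i}r{\i}m \cite{BDMTY}. Both routes depend on a structure theory for the facets and the flips between them.

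Our proof does not consider facets. We count all faces of each complex, with a variable $z_w$ recording the paths that leave $V$ at the point $w$. Adding a South-East corner $v$ to $V$ changes the two generating functions by the operators
$$f\mapsto\partial_v\big(z_v(z_v+x)f\big)\qquad\text{and}\qquad f\mapsto\partial_v\big((z_v+1)(z_v+1+x)f\big),$$
where $\partial_v$ is a divided difference. Divided differences commute with translation, so the second generating function is a translate of the first. This proves the statement about the $h$-vector.

Several ingredients come from earlier work. The ordering of the paths that arrive at a vertex is that of Danilov, Karzanov, and Koshevoy \cite{DKK}; see also \cite{McC}. The rule for continuing nonkissing paths through a vertex is the two-exit case of the noncrossing bipartite trees of Postnikov and Stanley, presented in \cite{MMS} and extended to forests in \cite{GHY}. Garver and McConville use this rule, with the same induction on corners, to construct their fan \cite[Theorem 5.2]{GM}. Our rule for segments is a local version of their balanced edge-weightings \cite[Section 3.4]{GM}, and the final comparison of coefficients is theirs as well. Eliminating one variable per vertex is in the spirit of the iterated residues of Baldoni and Vergne \cite{BV}. The step that we have not found in the literature is the comparison of the two complexes by a translation of variables (Theorem~\ref{thm_shift}). All citations are for context or credit, and everything that we use is proved below.

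Section~\ref{sec_coxcat} recalls the origin of the identity. Section~\ref{sec_grid} defines the two complexes and their triangles. We derive the two recurrences in Section~\ref{sec_rec} and deduce the identity in Section~\ref{sec_enum}.

\section{Coxeter-Catalan combinatorics}\label{sec_coxcat}

This section is background and is not used later. Fix a finite crystallographic root system of rank $r$. Chapoton's $F$-triangle \cite{Cha1} counts the faces of the cluster complex, with $x$ marking positive roots and $y$ marking negative simple roots. His $H$-triangle \cite{Cha2} counts antichains of positive roots, with $x$ marking all roots and $y$ marking the simple ones. He conjectured the relation
\begin{equation}\label{eqn_chapoton}
H(x+1,y+1)=x^rF\left(\frac1x,\ \frac{1+y(x+1)}{x}\right),
\end{equation}
and Thiel \cite{Thi} proved it. Ceballos and M\"uhle \cite{CM} later gave a combinatorial proof of an analogue for $\nu$-associahedra. The grid setting extends type $A$ in another direction. It specializes to type $A_r$ when $V$ is a row of $r$ consecutive points.

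\section{Grid-Catalan combinatorics}\label{sec_grid}

Fix a finite set $V\subseteq\Zbb^2$. In \cite{GM}, the starting point is a finite induced subgraph $\lambda$ of the grid, called a \emph{shape}. All objects below depend only on the set of interior vertices of $\lambda$, which is our $V$. Since $V$ is arbitrary, we cover every shape, including those in which some vertices of degree $4$ are declared to lie on the boundary.

\subsection{Paths and segments}

A \emph{walk} of $V$ is a sequence $(v_0,\ldots,v_l)$ of points of $\Zbb^2$, with $l\geq0$, in which each step goes one unit South or East and $v_1,\ldots,v_{l-1}\in V$. It is \emph{bent} if it has steps in both directions, and \emph{straight} otherwise. We call a walk
\begin{itemize}
\item a \emph{boundary path} if $l>0$ and $v_0,v_l\notin V$,
\item a \emph{segment} if $v_0,v_l\in V$, and
\item an \emph{open segment} if $v_0\in V$ and $v_l\notin V$.
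\end{itemize}
The unqualified word ``segment'' never includes open segments. The latter stand for segments that are still under construction.

For a vertex $u$ of a walk $p$, put
$$\inn_p(u)=\begin{cases}-1&\text{if $p$ enters $u$ from the North,}\\ 0&\text{if $p$ starts at $u$,}\\ 1&\text{if $p$ enters $u$ from the West,}\end{cases}$$
$$\out_p(u)=\begin{cases}-1&\text{if $p$ leaves $u$ to the South,}\\ 0&\text{if $p$ ends at $u$,}\\ 1&\text{if $p$ leaves $u$ to the East.}\end{cases}$$
Suppose that two distinct walks both contain a segment $s$ with first vertex $u$ and last vertex $w$. They \emph{clash along $s$} if they can be named $p$ and $q$ so that
\begin{equation}\label{eqn_clash}
\inn_p(u)\leq0\leq\inn_q(u)\qquad\text{and}\qquad\out_p(w)\geq0\geq\out_q(w).
\end{equation}
A set of walks is \emph{compatible} if no two of its members clash along any segment.

\subsection{The nonkissing complex}

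For boundary paths, the four values in \eqref{eqn_clash} are nonzero. Thus $p$ passes through $s$ from North to East and $q$ passes through $s$ from West to South. This is the definition of \emph{kissing} in \cite{GM}. In particular, a straight boundary path kisses no other boundary path. The \emph{reduced nonkissing complex} $\Delta(V)$ consists of the compatible sets of bent boundary paths.

For $v\in V$, the \emph{initial path} $q_v$ is the boundary path that runs East until it reaches $v$ and then runs South. With one variable $y_v$ for each $v\in V$, the \emph{$F$-triangle} is
$$F\big(x,(y_v)\big)=\sum_{\sigma\in\Delta(V)}x^{|\sigma\setm\{q_v:\,v\in V\}|}\prod_{v:\ q_v\in\sigma}y_v.$$

\subsection{The nonfriendly complex}

For segments, \eqref{eqn_clash} is the definition of being \emph{friendly} in \cite{GM}. The \emph{nonfriendly complex} $\Gamma(V)$ consists of the compatible sets of segments. We also use the larger complex $\widehat\Gamma(V)$ of compatible sets whose members are segments or open segments.

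For $X\in\Gamma(V)$, let $\epsilon(X)$ be the set of $v\in V$ such that the one-vertex segment $(v)$ belongs to $X$ and no other member of $X$ contains $v$. These are the \emph{isolated lazy segments} of \cite{GM}. The \emph{$H$-triangle} is
$$H\big(x,(y_v)\big)=\sum_{X\in\Gamma(V)}x^{|X|}\prod_{v\in\epsilon(X)}y_v.$$

\section{Corner recurrences}\label{sec_rec}

Take a variable $z_w$ for each $w\in\Zbb^2$. A boundary path or open segment $p$ that ends at $w$ has weight $\wt(p)=z_w$, and a segment has weight $x+1$. Define
$$P_V=\sum_{\sigma\in\Delta(V)}x^{|V|-|\sigma|}\prod_{p\in\sigma}\wt(p),\qquad Q_V=\sum_{X\in\widehat\Gamma(V)}\ \prod_{p\in X}\wt(p).$$
These are polynomials in the $z_w$ over $\Zbb[x,x^{-1}]$, and $P_\emptyset=Q_\emptyset=1$.

Throughout this section, $v$ is a \emph{corner} of $V$, meaning a point of $V$ whose South and East neighbors are both outside $V$. Every nonempty $V$ has a corner. Put $V'=V\setm\{v\}$, and write $a$ and $b$ for the variables of the South and East neighbors of $v$. The \emph{divided difference}
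$$\partial_vf=\frac{f|_{z_v=a}-f|_{z_v=b}}{a-b}$$
is linear over the polynomials that do not involve $z_v$. It satisfies
$$\partial_v\big(z_v^{m+1}\big)=c_m,\qquad\text{where}\quad c_m=\sum_{\substack{k,l\geq0\\k+l=m}}a^kb^l\quad(m\geq-1).$$

\subsection{Truncating walks}

A walk $p$ of $V$ that contains $v$ takes at most one step after $v$. Its \emph{truncation} $p'$ is the part of $p$ up to and including $v$, so $p$ is determined by $p'$ and $\out_p(v)$. If $p$ avoids $v$, we put $p'=p$. In both cases, $p'$ is a walk of $V'$.

Boundary paths through $v$ truncate to the boundary paths of $V'$ that end at $v$. Segments and open segments through $v$ truncate to the open segments of $V'$ that end at $v$, or to the one-vertex walk $(v)$. A boundary path of $V'$ that starts at $v$ has a single step, so it is straight. Hence every walk occurring in $\Delta(V')$ or $\widehat\Gamma(V')$ either ends at $v$ or avoids $v$. In the second case, it is a walk of the same kind and weight for $V$.

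Given a walk $\alpha$ that ends at $v$, list the values of $\inn_\alpha$ from $v$ back to the first vertex. This word determines $\alpha$, and its only $0$ is its last letter. We totally order the walks ending at $v$ by comparing their words lexicographically.

\begin{lemma}\label{lem_local}
Let $p$ and $q$ be distinct walks of $V$.
\begin{enumerate}
\item They clash along a segment avoiding $v$ if and only if $p'$ and $q'$ are distinct and clash as walks of $V'$.
\item If both contain $v$ and $p'<q'$, then they clash along a segment containing $v$ if and only if $\out_p(v)\geq0\geq\out_q(v)$.
\item If both contain $v$ and $p'=q'$, then they clash along a segment containing $v$ if and only if they start in $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Truncation does not change the values of $\inn$ and $\out$ at points of $V'$. This gives (1) when $p'\neq q'$. When $p'=q'$, both walks continue to $v$, so $\out_p$ and $\out_q$ are equal and nonzero at each of their vertices in $V'$. Then \eqref{eqn_clash} fails for every segment avoiding $v$.

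Now suppose that both walks contain $v$. A segment containing $v$ must end at $v$, and two walks that enter a segment by the same step do not clash along it. So we need only test the longest common segment ending at $v$. Let $u$ be its first vertex. If $\inn_p(u)=\inn_q(u)$, then both walks start at $u$ or both come from the same point outside $V$, and in either case $p'=q'$.

In (2), the two words therefore first differ at $u$, and $\inn_p(u)<\inn_q(u)$. The first condition of \eqref{eqn_clash} then holds as written and fails with $p$ and $q$ exchanged. This proves (2).

In (3), we have $\out_p(v)\neq\out_q(v)$, so the second condition of \eqref{eqn_clash} holds for one of the two namings. The first condition says that $\inn_p(u)=\inn_q(u)$ is $0$, which happens exactly when the walks start in $V$.
\end{proof}

\subsection{Extending nonkissing sets}

\begin{proposition}\label{prop_P}
We have $P_V=\partial_v\big(z_v(z_v+x)\,P_{V'}\big)$.
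\end{proposition}

\begin{proof}
Truncate the members of a face $\sigma\in\Delta(V)$ and discard the truncations that are straight. By Lemma~\ref{lem_local}(1), the resulting set $\sigma'$ is in $\Delta(V')$. We fix $\sigma'\in\Delta(V')$ and list the faces $\sigma$ that produce it. The members that avoid $v$ are the same in $\sigma$ and $\sigma'$.

Let $\alpha_1<\cdots<\alpha_n$ be the members of $\sigma'$ that end at $v$. Let $\alpha_0$ and $\alpha_{n+1}$ be the vertical and horizontal boundary paths of $V'$ that end at $v$. Traced backwards, any other boundary path ending at $v$ parts from $\alpha_0$ at a vertex where its letter is $1$ and that of $\alpha_0$ is $-1$. The opposite holds for $\alpha_{n+1}$. Hence
$$\alpha_0<\alpha_1<\cdots<\alpha_n<\alpha_{n+1}.$$

Adjoin to $\sigma$ the two straight boundary paths through $v$, which does not affect compatibility. Let $S$ (resp., $E$) be the set of $i$ such that the enlarged set contains $\alpha_i$ followed by a South (resp., East) step. Then
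$$0\in S,\qquad n+1\in E,\qquad S\cup E=\{0,\ldots,n+1\}.$$
By Lemma~\ref{lem_local}, a pair $(S,E)$ with these properties describes a compatible set if and only if there are no $i\in E$ and $j\in S$ with $i<j$. Equivalently, $S$ is an initial interval, $E$ is a final interval, and they share at most one element. So the possible pairs are
$$S=\{0,\ldots,k\},\qquad E=\{n+1-l,\ldots,n+1\},$$
with $k,l\geq0$ and $k+l\in\{n,n+1\}$.

Once the two straight paths are removed again, $k$ paths leave $v$ to the South and $l$ leave it to the East. Moreover, $|V|-|\sigma|$ exceeds $|V'|-|\sigma'|$ by $n+1-k-l$. Summing over $\sigma$ thus replaces the factor $z_v^n$ in the term of $\sigma'$ by
$$c_{n+1}+xc_n=\partial_v\big(z_v(z_v+x)\,z_v^n\big).$$
The proposition follows by linearity.
\end{proof}

\subsection{Extending nonfriendly sets}

\begin{proposition}\label{prop_Q}
We have $Q_V=\partial_v\big((z_v+1)(z_v+1+x)\,Q_{V'}\big)$.
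\end{proposition}

\begin{proof}
Truncate the members of $X\in\widehat\Gamma(V)$ and discard $(v)$ if it appears. By Lemma~\ref{lem_local}(1), the resulting set $X'$ is in $\widehat\Gamma(V')$. We fix $X'\in\widehat\Gamma(V')$, with $n$ members ending at $v$, and list the sets $X$ that produce it. Again, the members that avoid $v$ are unchanged.

First choose whether $(v)$ is among the truncations. Accordingly, there are $m=n+1$ or $m=n$ truncations ending at $v$. By Lemma~\ref{lem_local}(3), each comes from exactly one member of $X$, so it remains to assign to each a value of $\out$ at $v$. Read these values in increasing order of the truncations. By Lemma~\ref{lem_local}(1) and (2), the resulting set is compatible if and only if the values weakly increase and at most one of them is $0$.

The values $-1,0,1$ produce walks of weights $a,\ x+1,\ b$, respectively. So the allowed assignments have total weight
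$$c_m+(x+1)c_{m-1}=\partial_v\big((z_v+1+x)\,z_v^m\big).$$
Adding the cases $m=n+1$ and $m=n$, the factor $z_v^n$ in the term of $X'$ is replaced by $\partial_v\big((z_v+1)(z_v+1+x)\,z_v^n\big)$.
\end{proof}

\section{Enumeration}\label{sec_enum}

\subsection{$f$-vector and $h$-vector}

Let $\tau$ be the ring automorphism that fixes $x$ and sends $z_w$ to $z_w+1$ for every $w$.

\begin{theorem}\label{thm_shift}
For every finite $V\subseteq\Zbb^2$, we have $Q_V=\tau P_V$. Consequently,
\begin{equation}\label{eqn_fh}
\sum_{X\in\Gamma(V)}(x+1)^{|X|}=\sum_{\sigma\in\Delta(V)}x^{|V|-|\sigma|}.
\end{equation}
\end{theorem}

\begin{proof}
We use induction on $|V|$, the case $V=\emptyset$ being trivial. Let $v$ be a corner of $V$. The map $\tau$ fixes $a-b$ and commutes with the substitutions $z_v=a$ and $z_v=b$, so it commutes with $\partial_v$. By Propositions~\ref{prop_P} and~\ref{prop_Q} and the inductive hypothesis,
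$$\tau P_V=\partial_v\big((z_v+1)(z_v+1+x)\,\tau P_{V'}\big)=Q_V.$$
Now set every $z_w$ equal to $0$. In $Q_V$, only the sets without open segments survive. In $\tau P_V$, every path receives weight $1$. This gives \eqref{eqn_fh}.
\end{proof}

\begin{example}
Let $V=\{u,v\}$, where $v$ is the East neighbor of $u$. This is the interior of the $2\times3$ rectangle. Write $d$ for the variable of the South neighbor of $u$. Then
$$P_{\{u\}}=x+d+z_v,\qquad Q_{\{u\}}=1+(x+1)+d+z_v=\tau P_{\{u\}}.$$
Adding $v$ gives
$$P_V=(x+d)(x+a+b)+x(a+b)+a^2+ab+b^2.$$
At $a=b=d=1$, this is $x^2+5x+5$, the face count of a pentagon. It equals $1+3(x+1)+(x+1)^2$, and indeed $\Gamma(V)$ has three vertices and one edge.
\end{example}

\subsection{$F$-triangle and $H$-triangle}

To account for the variables $y_v$, we show that requiring an initial path amounts to deleting a point of $V$. This identification is implicit in the proof of \cite[Theorem 6.2]{GM}.

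\begin{lemma}\label{lem_link}
For $I\subseteq V$, the faces of $\Delta(V)$ that contain $\{q_v:\ v\in I\}$ are in bijection with the faces of $\Delta(V\setm I)$, by a map that lowers cardinality by $|I|$.
\end{lemma}

\begin{proof}
Let $v$ be any point of $V$. It divides $q_v$ into a horizontal half and a vertical half. In a kiss, $q_v$ can only be the path that passes from West to South, and the common segment must contain $v$. So a boundary path that kisses $q_v$ passes through $v$, with a South step before $v$ and an East step after $v$. Conversely, such a path kisses $q_v$ along the segment between its last South step before $v$ and its first East step after $v$.

It follows that a bent boundary path $p\neq q_v$ is nonkissing with $q_v$ exactly when it has one of three mutually exclusive forms:
\begin{itemize}
\item $p=\ov p$ avoids $v$,
\item $p$ is the horizontal half of $q_v$ followed by a bent path $\ov p$, or
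\item $p$ is a bent path $\ov p$ followed by the vertical half of $q_v$.
\end{itemize}
(In the last two cases, a straight $\ov p$ would make $p$ straight or equal to $q_v$.) Thus $p\mapsto\ov p$ is a bijection from these paths to the bent boundary paths of $V\setm\{v\}$. For $u\neq v$, it sends $q_u$ to a bent subpath of $q_u$, which is the initial path of $V\setm\{v\}$ at $u$.

A kiss between $\ov p$ and $\ov q$ is also a kiss between $p$ and $q$. Conversely, suppose that $p$ passes through a segment $s$ from North to East and $q$ passes through it from West to South. A deleted step is either an East step with no earlier South step or a South step with no later East step. So the steps by which $p$ enters and leaves $s$ both survive in $\ov p$, and in particular $v\notin s$. The part of $q$ formed by $s$ and the two adjacent steps then lies wholly in $\ov q$ or wholly in the deleted half. It is bent, so it lies in $\ov q$. Hence $\ov p$ and $\ov q$ kiss along $s$.

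This proves the lemma for $I=\{v\}$. Since initial paths correspond to initial paths, the general case follows by deleting the points of $I$ one at a time.
\end{proof}

We can now prove the theorem of Garver and McConville.

\begin{theorem}[{\cite[Theorem 6.2]{GM}}]\label{thm_FH}
For every finite $V\subseteq\Zbb^2$, with $r=|V|$,
$$H\big(x+1,\ (y_v+1)_{v\in V}\big)=x^rF\left(\frac1x,\ \left(\frac{1+y_v(x+1)}{x}\right)_{v\in V}\right).$$
\end{theorem}

\begin{proof}
By definition, the two sides are
$$\sum_{X\in\Gamma(V)}(x+1)^{|X|}\prod_{v\in\epsilon(X)}(1+y_v)$$
and
$$\sum_{\sigma\in\Delta(V)}x^{r-|\sigma|}\prod_{v:\ q_v\in\sigma}\big(1+y_v(x+1)\big).$$
Both have degree at most $1$ in each $y_v$, so it is enough to compare the coefficients of $\prod_{v\in I}y_v$ for each $I\subseteq V$.

In the first sum, the sets $X$ with $I\subseteq\epsilon(X)$ contribute. Disjoint segments never clash, so these are exactly the faces of $\Gamma(V\setm I)$ with the segments $(v)$, $v\in I$, adjoined. The coefficient is
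$$(x+1)^{|I|}\sum_{X\in\Gamma(V\setm I)}(x+1)^{|X|}.$$
In the second sum, the faces containing $\{q_v:\ v\in I\}$ contribute. By Lemma~\ref{lem_link}, the coefficient is
$$(x+1)^{|I|}\sum_{\sigma\in\Delta(V\setm I)}x^{|V\setm I|-|\sigma|}.$$
These agree by \eqref{eqn_fh}, applied to $V\setm I$.
\end{proof}

The two-variable triangles are obtained by giving all of the $y_v$ a common value $y$.

\begin{corollary}
Chapoton's identity \eqref{eqn_chapoton} holds for the $F$-triangle and $H$-triangle of every shape with $r$ interior vertices.
\end{corollary}

\end{document}
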